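\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oW}{\overline{W}}
\newcommand{\oY}{\overline{Y}}

\title{Compact Labelings For First-Order Queries By Shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courcelle, Gavoille and Kant\'e showed that first-order queries with set
arguments can be answered from vertex labels of logarithmic length on
\emph{nicely locally cwd-decomposable} classes of graphs. They obtained related
results for other classes and for counting. We give a short proof of their two
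main theorems. It rests on a shifting argument that turns a cover by graphs of
bounded clique-width into a constant number of such graphs, with the property
that any few balls lie together in one of them. The argument does not need the
cover to be nice. The theorems therefore hold on all locally cwd-decomposable
classes, which answers a question of these authors.
\end{abstract}

\section{Introduction}

To model-check a fixed formula is to decide whether a given finite structure
satisfies it. This can be done efficiently for monadic second-order (MSO) logic
on graphs of bounded clique-width \cite{CMR}. For first-order (FO) logic it can
be done on many other classes, among them the locally tree-decomposable classes
of Frick and Grohe \cite{FG} and the classes of bounded expansion
\cite{NO1,DKT}.

In the labeling version of the problem, the graph is no longer available when
the question is asked. One algorithm gives every vertex a short bit string. A
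second one must evaluate $\varphi(a_1,\ldots,a_m,W_1,\ldots,W_q)$ from the
strings of the vertices $a_i$ and of the members of the sets $W_j$. In a network,
a set argument can list the nodes that have failed, and the labels remain valid
when this list changes.

Labels of length $O(\log n)$ were found by Kannan, Naor and Rudich \cite{KNR}
for adjacency in graphs of bounded arboricity, and by Courcelle and Vanicat
\cite{CV} for MSO queries in graphs of bounded clique-width. Courcelle, Gavoille
and Kant\'e \cite{CGK} went beyond bounded clique-width for FO queries. Their
First Main Theorem has five parts, each with its own proof. For local formulas,
they group the arguments according to their mutual distances, using distance
labels and Frick's refinement \cite{Fri} of Gaifman's theorem. They evaluate
sentences without set variables in advance, by an algorithm for scattered sets.
For sentences with set variables they use another construction, which requires a
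\emph{nice} cover: unions of several of its members must have bounded
clique-width. Their Second Main Theorem, on counting, involves a further
reduction to connected formulas.

We replace these constructions by a single one. Color the members of a cover so
that members of the same color are disjoint. For each color choose a depth, and
delete from each member of that color the vertices at that distance from its
complement. What remains has bounded clique-width, and any few balls survive
together for some choice of the depths (Lemma~\ref{lem:shift}). An FO query then
becomes a Boolean combination of queries on a constant number of graphs of
bounded clique-width, and a count becomes a sum. The only other ingredients are
Gaifman's theorem, the labeling of Courcelle and Vanicat and, for bounded
expansion, low tree-width partitions. All three are also used in \cite{CGK}. As
niceness plays no role, we obtain a positive answer to
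\cite[Question~1]{CGK}. The term $n^4$ in the preprocessing time also drops to
$n^3$. We know of no earlier answer to that question, and of no proof of the two
theorems other than the original one.

Deleting a layer at a variable offset is Baker's technique \cite{Bak}; see
\cite{Epp,Dvo} for versions that preserve neighborhoods. Lemma~\ref{lem:shift}
is also akin to the Kolmogorov--Ostrand covers of dimension theory
\cite{Ost,BDLM}. The idea of restricting a query to the kernels of a constant
number of sub-graphs comes from \cite{CGK}, where these sub-graphs are unions of
members of a nice cover. Kwon, Pilipczuk and Siebertz \cite{KPS} made explicit
that such unions yield low rank-width colorings, which is essentially the case
$t=0$ of Lemma~\ref{lem:shift} for nice covers. Our contribution is to obtain the
sub-graphs from an arbitrary cover, and to deduce from them all the results on
covers at once.

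Section~\ref{sec:def} fixes the terminology, and Section~\ref{sec:fo} puts
formulas in a common form. The shifting lemma is in Section~\ref{sec:cover}. The
two main theorems are proved in Sections~\ref{sec:main} and~\ref{sec:count}. An
appendix reproves the known case of bounded clique-width with the exact bounds
that we quote.

\section{Definitions}\label{sec:def}

We write $[k]=\{1,\ldots,k\}$. A \emph{graph} $G$ is a finite nonempty structure
over a fixed finite signature of unary relations (vertex colors) and binary
relations (directed, colored edges). Its vertex set is $V_G$, and $n=|V_G|$.
Paths, distances, tree-width and arboricity refer to the underlying simple
undirected graph. For a vertex, tuple or set $A$, we denote by $N_G^t(A)$ the
set of vertices at distance at most $t$ from $A$. For $X\subseteq V_G$, the
induced sub-graph is $G[X]$. We let $G|_X$ be the graph on all of $V_G$ obtained
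by erasing the edges that have an end outside $X$.

FO formulas may contain free set variables, through atoms $x\in Y$. In
$\varphi(\bar x,\oY)$, the tuple $\bar x=(x_1,\ldots,x_m)$ lists the vertex
variables and $\oY=(Y_1,\ldots,Y_q)$ the set variables. A \emph{sentence} has no
free vertex variable. For a tuple $\oW$ of sets we put $|\oW|=\sum_i|W_i|$, and
$\oW\cap X$ is taken componentwise.

The formula and the class of graphs are always fixed, and constants may depend on
them. Graphs are given by adjacency lists, and time is measured on a RAM with
words of $\Theta(\log n)$ bits.

\begin{defn}[Clique-Width \cite{CO,CE}]
A \emph{$k$-term} builds a graph whose vertices carry marks in $[k]$. It starts
from single marked vertices, with any colors and loops. Its operations are
disjoint union, changing every mark $i$ to $j$, and adding all edges of one color
from the vertices marked $i$ to those marked $j\ne i$. The \emph{clique-width} of
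$G$ is the least $k$ such that some $k$-term builds $G$.
\end{defn}

Having clique-width at most $k$ is preserved by taking induced sub-graphs, by
disjoint unions, and by adding vertex colors. In particular it passes from
$G[X]$ to $G|_X$.

\begin{defn}[Bounded Expansion \cite{NO1}]\label{def:be}
A class has \emph{bounded expansion} if for each $s$ there is $N$ with the
following property. The vertices of each graph of the class can be split into $N$
parts, possibly empty, so that for $i\le s$ the union of any $i$ parts induces a
graph of tree-width less than $i$.
\end{defn}

Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO2} proved that, for a suitable
constant $N$, such a partition can be computed in time $O(n)$.

\begin{defn}[Labeling Scheme]
An \emph{$h$-labeling scheme} for $\varphi(\bar x,\oY)$ on a class of graphs is a
pair of algorithms $(\cA,\cB)$. Given a graph $G$ of the class, $\cA$ assigns to
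its vertices distinct labels of $O(h(n))$ bits. Given only the labels of
$a_1,\ldots,a_m$ and the sets of labels of $W_1,\ldots,W_q$, algorithm $\cB$
decides whether $G\models\varphi(\bar a,\oW)$. A \emph{fast scheme} is a
$\log$-labeling scheme in which $\cB$ takes time
$O(\log n\cdot(|\bar a|+|\oW|+1))$.
\end{defn}

If $m=0$ and all $W_i$ are empty, then $\cB$ would receive nothing about $G$. In
this case we give it the label of an arbitrary vertex, as is implicit in
\cite{CGK}.

By concatenating labels, we can run a constant number of fast schemes side by
side, even for different graphs on the same vertex set. Any Boolean combination
of their answers is then given by a fast scheme.

\begin{thm}[Courcelle and Vanicat \cite{CV}]\label{thm:cv}
For every $k$, every MSO formula $\varphi(\bar x,\oY)$ has a fast scheme on the
graphs of clique-width at most $k$, with $\cA$ running in time $O(n^3)$. It also
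has one on the graphs of tree-width at most $k$, with $\cA$ running in time
$O(n)$.
\end{thm}

In \cite{CV} the graph comes with a decomposition and $\cA$ takes time
$O(n\log n)$. The time bounds stated here are justified in the appendix.

\section{Bounded and Local First-Order Formulas}\label{sec:fo}

The next two definitions are those of \cite{CGK}.

\begin{defn}[Bounded Formulas]
An FO formula $\varphi(\bar x,\oY)$ is \emph{basic bounded} if there is $p$ such
that, for all $G,\bar a,\oW$, we have $G\models\varphi(\bar a,\oW)$ exactly when
$G[X]\models\varphi(\bar a,\oW\cap X)$ for some set $X$ of at most $p$ vertices
that contains $\bar a$. Boolean combinations of such formulas are called
\emph{bounded}.
\end{defn}

\begin{defn}[Local Formulas]
An FO formula $\psi(\bar x,\oY)$ is \emph{$t$-local around $\bar x$} if, for all
$G,\bar a,\oW$, we have $G\models\psi(\bar a,\oW)$ exactly when
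$G[N]\models\psi(\bar a,\oW\cap N)$, where $N=N_G^t(\bar a)$.
\end{defn}

Suppose that $N_G^t(\bar a)\subseteq X$. Then the $t$-neighborhood of $\bar a$ is
the same set, inducing the same graph, in $G$, in $G[X]$ and in $G|_X$. So a
$t$-local formula $\psi$ remains local when the radius or the tuple is enlarged,
and it satisfies
\begin{equation}\label{eq:loc}
 G\models\psi(\bar a,\oW)\iff G|_X\models\psi(\bar a,\oW)
 \qquad\text{whenever }N_G^t(\bar a)\subseteq X.
\end{equation}

\begin{thm}[Gaifman \cite{Gai}]\label{thm:gaifman}
Every FO formula $\varphi(\bar x,\oY)$ is equivalent to a Boolean combination of
formulas that are local around $\bar x$ (needed only if $m\geq1$) and of
sentences
\begin{equation}\label{eq:basic}
 \exists z_1\cdots\exists z_p\Big(\bigwedge_{i<j}d(z_i,z_j)>2t\ \wedge\
 \bigwedge_i\chi(z_i,\oY)\Big),
\end{equation}
where $\chi(z,\oY)$ is $t$-local around $z$.
\end{thm}

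The set variables are treated here as unary relations, which do not affect
distances. We need only a weak consequence of this theorem. Call a formula
\emph{$(s,t)$-existential} if it has the form
$\exists\bar z\,\psi(\bar x,\bar z,\oY)$, where $(\bar x,\bar z)$ has at most $s$
entries and $\psi$ is $t$-local around $(\bar x,\bar z)$. The tuple $\bar z$ may
be empty.

\begin{lem}\label{lem:form}
Every FO formula is equivalent to a Boolean combination of $(s,t)$-existential
formulas, for some $s$ and $t$. For a bounded formula one can take $t=0$.
\end{lem}

\begin{proof}
A path of length at most $2t$ lies within distance $t$ of its two ends. Hence the
formula inside the parentheses in \eqref{eq:basic} is $t$-local around $\bar z$.
The first assertion follows from Theorem~\ref{thm:gaifman} by taking $s$ and $t$
large enough.

A basic bounded formula $\varphi$ is by definition equivalent to
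$\exists z_1\cdots\exists z_p\,\psi$, where $\psi$ says that every $x_i$ is one
of the $z_j$ and that $\varphi$ holds in the sub-graph induced by $\bar z$. We
can write $\psi$ without quantifiers, by replacing those of $\varphi$ with
conjunctions and disjunctions over $z_1,\ldots,z_p$. So $\psi$ is $0$-local.
\end{proof}

\section{Locally Decomposable Classes}\label{sec:cover}

\begin{defn}[Graph Covers \cite{CGK}]
An \emph{$(r,\ell,k)$-cover} of $G$ is a family $\cT$ of subsets of $V_G$ such
that:
\begin{enumerate}
\item each ball $N_G^r(v)$ is contained in a member of $\cT$;
\item each member of $\cT$ meets at most $\ell$ other members;
\item each member of $\cT$ induces a graph of clique-width at most $k$.
\end{enumerate}
A class is \emph{locally cwd-decomposable} if for every $r\ge1$ there are $\ell$
and $k$ such that all its graphs have an $(r,\ell,k)$-cover. It is \emph{nicely}
locally cwd-decomposable if, in addition, the covers can be chosen so that a
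union of $i$ members induces a graph of clique-width bounded in terms of $r$ and
$i$.
\end{defn}

A cover takes care of one ball at a time. To evaluate an existential formula we
must take care of several.

\begin{defn}[Capturing Families]
A family $X_1,\ldots,X_M$ of subsets of $V_G$ is \emph{$(s,t)$-capturing} if for
all vertices $a_1,\ldots,a_s$, not necessarily distinct, some $X_j$ contains
$N_G^t(\{a_1,\ldots,a_s\})$.
\end{defn}

For example, the unions of at most $s$ parts in Definition~\ref{def:be} form an
$(s,0)$-capturing family.

\begin{lem}[Shifting]\label{lem:shift}
Let $s\ge1$, $t\ge0$ and $r=s(2t+1)+1$. From an $(r,\ell,k)$-cover $\cT$ of $G$
one can compute, in time $O(n^3)$, an $(s,t)$-capturing family of $r^{\ell+1}$
sets, each inducing a graph of clique-width at most $k$.
\end{lem}

\begin{proof}
Color the members of $\cT$ greedily with colors in $[\ell+1]$, so that members of
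the same color are disjoint. For $U\in\cT$ and for a color $c$, put
\[
 \delta_U(v)=\min\{r+1,\ d(v,V_G\setminus U)\},\qquad
 \delta_c(v)=\max\{\delta_U(v)\mid U\text{ has color }c\},
\]
with $d(v,\emptyset)=\infty$ and $\max\emptyset=0$. Each $\delta_U$ changes by at
most $1$ along an edge, and hence so does each $\delta_c$. Note that
$\delta_U(v)>0$ exactly when $v\in U$. By disjointness, $\delta_c$ therefore
agrees with $\delta_U$ on each member $U$ of color $c$. The family consists of
the sets
\[
 X_\theta=\{v\in V_G\mid\delta_c(v)\ne\theta_c\text{ for every color }c\},
 \qquad \theta=(\theta_1,\ldots,\theta_{\ell+1})\in[r]^{\ell+1}.
\]

\emph{The family is capturing.} On a ball of radius $t$, the function $\delta_c$
takes at most $2t+1$ values. On a union of $s$ such balls it takes at most
$s(2t+1)<r$ values, so it misses some $\theta_c\in[r]$. Choose such a value for
each color. Then all the balls lie in $X_\theta$.

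\emph{The clique-width is at most $k$.} It suffices to show that each connected
component of $G[X_\theta]$ lies in a member of $\cT$. Let $v\in X_\theta$, let
$U\in\cT$ contain $N_G^r(v)$, and let $c$ be the color of $U$. Along a path from
$v$ to a vertex outside $U$, the function $\delta_U$ goes from $r+1$ to $0$. So
it equals $\theta_c$ at some vertex $w$ of the path. Since $\theta_c\ge1$ we have
$w\in U$, hence $\delta_c(w)=\theta_c$ and $w\notin X_\theta$. Thus the component
of $v$ lies in $U$.

Each vertex is in at most $\ell+1$ members, so $\cT$ has $O(n)$ members. One
breadth-first search per member gives all the depths in time $O(n^3)$.
\end{proof}

\begin{rem}
Choosing a separate depth for each color is what makes $r$ independent of $\ell$.
This matters because $\ell$ may grow arbitrarily fast with $r$.
\end{rem}

\section{Labeling Schemes for First-Order Queries}\label{sec:main}

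\begin{thm}[First Main Theorem]\label{thm:main}
The following queries $\varphi(\bar x,\oY)$ have $\log$-labeling schemes
$(\cA,\cB)$ in which $\cB$ takes time $O(\log n\cdot(|\bar a|+|\oW|+1))$.
\begin{enumerate}
\item Quantifier-free queries, on a class of bounded arboricity. Here $\cA$ takes
  time $O(n)$, and one labeling serves all these queries.
\item Bounded FO queries, on a class of bounded expansion. Here $\cA$ takes time
  $O(n)$.
\item All FO queries, with or without set arguments, on a locally
  cwd-decomposable class. Here $\cA$ takes time $O(f(n)+n^3)$, where $f(n)$ is
  the time needed to compute a cover whose radius depends only on $\varphi$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are parts (1) and (2) of \cite[Theorem~5.1]{CGK}. The other
three parts of that theorem concern local queries, queries without set arguments,
and arbitrary FO queries on nicely locally cwd-decomposable classes. Each is a
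special case of part (3), with time bounds that are no better.

Let $X_1,\ldots,X_M$ be an $(s,t)$-capturing family of $G$. The \emph{kernel} of
$X_j$ is $K_j=\{v\mid N_G^t(v)\subseteq X_j\}$. Let $G_j$ be the graph
$G|_{X_j}$ with $K_1,\ldots,K_M$ added as vertex colors. The complement of $K_j$
is $N_G^t(V_G\setminus X_j)$, so for constant $M$ these graphs can be built in
time linear in the size of $G$. For a formula $\psi(\bar u,\oY)$ put
\[
 \psi_j(\bar u,\oY)\ :=\ \psi(\bar u,\oY)\ \wedge\ K_j(\bar u)\ \wedge\
 \bigwedge_{i<j}\neg K_i(\bar u),
\]
where $K_i(\bar u)$ says that all entries of $\bar u$ are in $K_i$.

\begin{lem}\label{lem:split}
Let $\psi(\bar u,\oY)$ be $t$-local around $\bar u$, where $|\bar u|\le s$. For
every $\oW$, the set $\{\bar b\mid G\models\psi(\bar b,\oW)\}$ is the disjoint
union of the sets $\{\bar b\mid G_j\models\psi_j(\bar b,\oW)\}$ for $j\in[M]$.
\end{lem}

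\begin{proof}
Fix $\bar b$. As the family is capturing, there is a least $j$ such that $K_j$
contains $\bar b$. For $i\ne j$, the formula $\psi_i(\bar b,\oW)$ is false in
$G_i$. The formula $\psi_j(\bar b,\oW)$ holds in $G_j$ exactly when
$G|_{X_j}\models\psi(\bar b,\oW)$. By \eqref{eq:loc}, this means
$G\models\psi(\bar b,\oW)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
We use the labeling of \cite{KNR}. If the arboricity is at most $k$, every
sub-graph has a vertex of degree less than $2k$. Deleting such vertices one after
another orders $V_G$, in time $O(n)$, so that each vertex has fewer than $2k$
later neighbors. The label of $v$ holds its number, its colors and loops, and the
numbers of its later neighbors, with the colors and directions of the edges
between them and $v$. An atom $x\in Y$ is decided by scanning the labels given
for $Y$. Every other atom is decided from the labels of its variables.
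\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2) and (3)]
Take $s$ and $t$ from Lemma~\ref{lem:form}, with $t=0$ in case (2). Algorithm
$\cA$ first computes an $(s,t)$-capturing family $X_1,\ldots,X_M$ with $M$
constant, together with the graphs $G_j$.
\begin{itemize}
\item In case (2), it takes the unions of at most $s$ parts of the partition in
  Definition~\ref{def:be}. This needs time $O(n)$, and each $G_j$ has tree-width
  less than $s$.
\item In case (3), it applies Lemma~\ref{lem:shift} to a cover of radius
  $s(2t+1)+1$. This needs time $O(f(n)+n^3)$, and each $G_j$ has bounded
  clique-width.
\end{itemize}
The query is a Boolean combination of $(s,t)$-existential formulas
$\exists\bar z\,\psi$. For each of them, Lemma~\ref{lem:split} with
$\bar u=(\bar x,\bar z)$ gives
\[
 G\models\exists\bar z\,\psi(\bar a,\bar z,\oW)\iff
 G_j\models\exists\bar z\,\psi_j(\bar a,\bar z,\oW)\ \text{ for some }j\in[M].
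\]
So the answer is a fixed Boolean combination of the answers to a constant number
of fixed queries on $G_1,\ldots,G_M$, all of which have vertex set $V_G$. Apply
Theorem~\ref{thm:cv} to each of these queries and concatenate the labels. This
gives a fast scheme, in additional time $O(n)$ in case (2) and $O(n^3)$ in
case~(3).
\end{proof}

\section{Extension to Counting Queries}\label{sec:count}

\begin{defn}[Counting Query]
Let $\#_G\varphi(\oW)$ be the number of tuples $\bar a$ with
$G\models\varphi(\bar a,\oW)$. A labeling scheme for the \emph{counting query} of
$\varphi$ computes this number from the labels of $\oW$. A scheme for
\emph{counting modulo $\mu$} computes its residue modulo a fixed integer
$\mu\ge2$.
\end{defn}

The counting form of Theorem~\ref{thm:cv} is stated in \cite{CGK} and is proved
in the appendix.

\begin{thm}\label{thm:cvcount}
On graphs of clique-width at most $k$, every MSO formula has a $\log^2$-labeling
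scheme for its counting query and a $\log$-labeling scheme for counting modulo
$\mu$. In both, $\cA$ takes time $O(n^3)$. Algorithm $\cB$ takes time
$O(\log^2n\cdot(|\oW|+1))$ in the first and $O(\log n\cdot(|\oW|+1))$ in the
second.
\end{thm}

The next statement is \cite[Theorem~6.2]{CGK} without the assumption of niceness.

\begin{thm}[Second Main Theorem]\label{thm:count}
On a locally cwd-decomposable class, every FO formula has a $\log^2$-labeling
scheme for its counting query and a $\log$-labeling scheme for counting modulo
$\mu$. Algorithm $\cA$ takes time $O(f(n)+n^3)$, and the time bounds for $\cB$
are those of Theorem~\ref{thm:cvcount}.
\end{thm}

\begin{proof}
For $m=0$ this is Theorem~\ref{thm:main}~(3), so let $m\ge1$. Write $\varphi$ as
in Theorem~\ref{thm:gaifman}, and let $\sigma_1(\oY),\ldots,\sigma_h(\oY)$ be the
sentences that occur. For $b\in\{0,1\}^h$, replacing each $\sigma_i$ by the truth
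value $b_i$ leaves a formula $\psi^b$ that is $t$-local around $\bar x$, for some
fixed $t$. Build the graphs $G_j$ from an $(m,t)$-capturing family given by
Lemma~\ref{lem:shift}. If $b$ lists the truth values of the sentences
$\sigma_i(\oW)$ in $G$, then Lemma~\ref{lem:split} gives
\[
 \#_G\varphi(\oW)=\#_G\psi^b(\oW)=\sum_{j=1}^M\#_{G_j}\psi^b_j(\oW).
\]
Concatenate the labels of Theorem~\ref{thm:main}~(3) for all $\sigma_i$ with
those of Theorem~\ref{thm:cvcount} for all pairs $(G_j,\psi_j^b)$. Algorithm
$\cB$ finds $b$ from the former. It then computes the sum, exactly or modulo
$\mu$, from the latter.
\end{proof}

\section{Conclusion}

Lemma~\ref{lem:shift} has an immediate converse, since a $(1,r)$-capturing family
of $M$ sets of clique-width at most $k$ is an $(r,M,k)$-cover. Thus a class is
locally cwd-decomposable exactly when, for all $s$ and $t$, its graphs have
$(s,t)$-capturing families of bounded size and bounded clique-width.

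This also marks the limit of the method. In a grid with an added universal
vertex, a ball of radius $1$ is the whole graph, so these graphs have no such
families. Our argument therefore does not settle the conjecture of \cite{CGK} on
classes that exclude, or locally exclude, a minor.

\begin{question}
Do all FO queries with set arguments have $\log$-labeling schemes on every class
that excludes a minor?
\end{question}

\appendix
\section{Graphs of Bounded Clique-Width}

We prove Theorems~\ref{thm:cv} and~\ref{thm:cvcount}. The method is that of
\cite{CV}, with the balancing done by tree contraction \cite{ADKP}, and we claim
no novelty for it. We use two standard results.

\begin{itemize}
\item \emph{Parsing.} For every $k$ there is $k'$ such that a $k'$-term of size
  $O(n)$ for $G$ can be computed in time $O(n^3)$ if $G$ has clique-width at most
  $k$ \cite{OS,HO,KR}, and in time $O(n)$ if $G$ has tree-width at most $k$
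  \cite{Bod,CO,CE}.
\item \emph{Automata} \cite[Chapter~6]{CE}. For every $k'$ and every MSO sentence
  with free set variables, there is a finite deterministic bottom-up automaton
  that decides the sentence on $k'$-terms. It reads at each leaf, that is, at
  each vertex, which of the sets contain that vertex.
\end{itemize}

It suffices to compute $\#_G\varphi(\oW)$ modulo $\mu$ from labels of
$O(\log n\cdot\log\mu)$ bits, where $\mu$ is either constant or $n^m+1$. The
second choice gives the exact count; $\mu$ is then stored in the labels. For
Theorem~\ref{thm:cv}, pass the vertex arguments as singleton sets. The query
becomes a sentence, whose count is $0$ or $1$, and $\mu=2$ will do.

\paragraph{Evaluation on a term.}
Replace each $x_i$ by a set variable $Z_i$ that is required to be a singleton,
and take the automaton of the resulting sentence. For a node $u$ of the term, let
the vector $c_u$ count modulo $\mu$, for each state, the choices of
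$Z_1,\ldots,Z_m$ among the leaves below $u$ that lead to this state. The answer
is the sum of the accepting coordinates at the root. At a leaf $v$, the vector
$c_v$ depends only on the symbol at $v$ and on which sets $W_i$ contain $v$. A
unary operation acts on these vectors linearly, and disjoint union acts by a
fixed bilinear map $\beta$. Suppress the unary nodes by multiplying their
matrices. We obtain a binary tree with $n$ leaves in which every node $u$, the
root included, has a matrix $A_u$ that it applies to its vector before passing it
up.

\paragraph{Balancing.}
Let $v$ be a leaf with parent $p$ and sibling $w$. To \emph{contract} $v$, delete
$v$ and $p$, put $w$ in the place of $p$, and replace $A_w$ by the matrix of
\[
 y\longmapsto A_p\,\beta(A_vc_v,\,A_wy).
\]
The arguments of $\beta$ are exchanged if $v$ is the right child. This preserves
the final vector. Contractions whose triples $\{v,p,w\}$ are disjoint can be
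performed simultaneously. A node lies in at most four triples, so a triple meets
at most nine others. A greedy choice therefore contracts at least a tenth of the
leaves in one round, in time linear in the current tree. After $O(\log n)$
rounds, and total time $O(n)$, a single leaf $v$ remains, and the final vector is
$A_vc_v$.

Record this computation, with one gate for each contraction and one for the last
product. Every matrix and every leaf vector is used exactly once. So the record
is a tree $E$ of size $O(n)$ and height $O(\log n)$, with three kinds of gates,
each having at most four inputs. Its leaves are the initial matrices and the
vectors $c_v$ for $v\in V_G$. Only these vectors depend on $\oW$.

\paragraph{Labels.}
Evaluate $E$ with all $W_i$ empty, and call the resulting values \emph{defaults}.
The label of $v$ describes the path from the root of $E$ to $c_v$. For each gate
on the path it gives the kind of the gate, the defaults of its inputs, and the
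input that the path follows. It ends with the symbol of $v$ in the term. These
labels are distinct and have $O(\log n\cdot\log\mu)$ bits. We compute them from
the root down, each string extending that of its parent. For constant $\mu$ a
string fits in $O(1)$ words, so this takes time $O(n)$. For $\mu=n^m+1$ it takes
time $O(n\log n)$.

Algorithm $\cB$ merges the paths it receives into a subtree of $E$, computes the
vectors $c_v$ at their ends, and evaluates this subtree from the bottom up. An
input that is off the subtree has no vertex of $\oW$ below it. Its value is
therefore its default, which is in the labels. In all, $\cB$ performs
$O(\log n\cdot(|\oW|+1))$ operations on numbers of $O(\log\mu)$ bits. This proves
both theorems. \qed

\end{document}
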